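\documentclass[12pt]{amsart}

\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title[Shortest pieces and security]
{Shortest pieces of geodesics and security of compact locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gutkin and Schroeder proved that a compact locally symmetric space is secure
exactly when it is flat, and that in the noncompact type no pair of points is
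secure. We give a short, elementary proof. Its main step holds for every compact
riemannian manifold: one secure pair of points forces the universal cover to
have polynomial growth.
\end{abstract}

\maketitle

\section{Introduction: The problem and the results}

Throughout, $M$ is a compact, connected riemannian manifold, and a
\emph{geodesic} is a unit speed geodesic segment of positive length.
A \emph{configuration} is an unordered pair $\{x,y\}$ of points of $M$,
possibly equal. The terminology is that of \cite{GS}.

\begin{defin}
A geodesic with endpoints $x,y$ is \emph{connecting} if neither point occurs in
its interior. A set \emph{blocks} $\{x,y\}$ if it meets the interior of every
connecting geodesic. The configuration is \emph{secure} if some finite set
blocks it, and $M$ is \emph{secure} if all of its configurations are.
\end{defin}

When the blocking sets can be chosen of bounded size, $M$ is called
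\emph{uniformly secure}, and the least bound is its \emph{security threshold}.

Gutkin and Schroeder \cite{GS} determined which compact locally symmetric
spaces are secure. The hard case is the noncompact type. There they construct
unblocked geodesics from periodic flats and the Hedlund--Veech theorem on
horocycles. Compact factors are treated through the isotropy action, and
euclidean factors through a theorem of Eberlein on lattices.

Burns and Gutkin \cite{BG} and, independently, Lafont and Schmidt \cite{LS}
found a much shorter argument for manifolds without conjugate points and with
positive topological entropy. It is the simplest earlier approach that we know.
They bound the number of connecting geodesics of length at most $r$ by numbers
of geodesics of length at most $r/2$. They then compare connecting geodesics
with arbitrary ones, and use Ma\~n\'e's formula \cite{Ma} to identify all the
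exponential growth rates with the entropy.

We keep their idea that a blocked geodesic can be recovered from a short part
of it, and we change the count. We take one minimizing geodesic in the universal
cover for each lift of $y$, cut it at \emph{all} lifts of $x$, $y$ and the
blocking points, and retain the \emph{shortest} piece. This gives a recursion
which bounds the growth of the cover by a polynomial. Entropy, Ma\~n\'e's
formula, the comparison of two classes of geodesics and the hypothesis on
conjugate points all become unnecessary. Compact factors are handled by a single
Killing field.

\medskip

Here are the statements. Let $M$ be a compact locally symmetric space. Write its
universal cover as $S=S_0\times S_-\times S_+$, with factors of euclidean,
noncompact and compact type. A factor is \emph{present} if it is not a point,
and $M$ has a given type if only that factor is present.

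\medskip

\noindent 1. If $S_-$ is present, then no configuration in $M$ is secure
(Theorem~\ref{neg_thm}). In \cite{GS} this is proved when $S_+$ is absent.

\noindent 2. If $S_+$ is present, then some configuration in $M$ is insecure
(Theorem~\ref{pos_thm}).

\noindent 3. The space $M$ is secure iff it has euclidean type, and then its
security threshold has a bound depending only on $\dim M$
(Theorem~\ref{main_thm}). This is the main theorem of \cite{GS}.

\medskip

Section~\ref{prelim} lists the textbook facts that we use and settles the
euclidean type. Sections~\ref{neg} and~\ref{pos} prove statements 1 and 2.
For completeness, section~\ref{finer} also recovers the result of \cite{GS} on
regular and maximally singular configurations; nothing else depends on it.
Section~\ref{general} deduces statement 3 and records a consequence for
arbitrary metrics.

\section{Preliminaries} \label{prelim}

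\subsection{Security and the universal cover} \label{cover}
Let $\pi:\tM\to M$ be the universal cover and $\Ga$ its deck group. We write
$B(p,r)$ for closed balls in $\tM$.

Suppose that a finite set $F$ blocks $\{x,y\}$. We may and will assume that
$x,y\notin F$. Any geodesic with endpoints $x,y$ visits $\{x,y\}$ finitely many
times, and its part between some two consecutive visits is connecting. Hence it
meets $F$. The set $\tF=\pi^{-1}(F)$ is locally finite, contains no lift of $x$
or $y$, and has the following property:
\begin{equation} \label{block}
\text{every geodesic from a lift of $x$ to a lift of $y$ meets $\tF$.}
\end{equation}

\subsection{Jacobi fields and Killing fields} \label{facts}
On any riemannian manifold, a Killing field $X$ restricts to a Jacobi field along
each geodesic $c$, and $\langle X,\dot c\rangle$ is constant. In particular, if
$X$ vanishes at one point of $c$, it is orthogonal to $c$ everywhere.

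Let $S$ be a simply connected symmetric space and $o\in S$. For $v\in T_oS$ let
$R_v=R(\cdot,v)v$, a symmetric operator on $T_oS$. We use three standard facts
\cite[Chapters IV, V]{He}.

\smallskip

\noindent (a) The curvature tensor is parallel. So if $R_vw=\kappa w$, and $w(t)$
is the parallel extension of $w$ along $t\mapsto\Exp(tv)$, then $f(t)w(t)$ is a
Jacobi field whenever $f''+\kappa f=0$.

\noindent (b) For each $w\in T_oS$ there is a Killing field $X$ with $X(o)=w$ and
$(\nabla X)(o)=0$.

\noindent (c) The factors $S_-$ and $S_+$, when present, are not flat. Their
sectional curvatures are nonpositive and nonnegative respectively.

\subsection{Spaces of euclidean type}
We repeat the midpoint argument of \cite{GS}. If $M=\R^n/\Ga$, then by the
theorems of Bieberbach \cite[Chapter 3]{Wo} the translations in $\Ga$ form a
lattice $\La$, whose index in $\Ga$ is at most a constant $b(n)$.

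\begin{prop} \label{flat_prop}
Every configuration in $M=\R^n/\Ga$ is blocked by at most
$2^n[\Ga:\La]\le 2^nb(n)$ points. In a flat torus $2^n$ points suffice.
\end{prop}

\begin{proof}
Fix a lift $\tx$ of $x$. The lifts of $y$ form $[\Ga:\La]$ cosets $y_i+\La$.
The midpoints of the segments from $\tx$ to $y_i+\La$ lie in
$\frac12(\tx+y_i)+\frac12\La$, which has $2^n$ elements modulo $\La$.
The projections of these midpoints block $\{x,y\}$.
\end{proof}

\section{Spaces with a factor of noncompact type} \label{neg}

\subsection{Growth and the shortest piece lemma}
In this subsection $M$ need not be locally symmetric.

\begin{thm} \label{growth_thm}
If a compact riemannian manifold $M$ has a secure configuration, then the volume
of balls in $\tM$ grows at most polynomially with the radius.
\end{thm}

Let a finite set $F$ block $\{x,y\}$, and put $Q=\pi^{-1}(F\cup\{x,y\})$. Choose
representatives $q_1,\dots,q_k$ of the $\Ga$-orbits in $Q$. Let $\tx,\ty$ be the
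ones over $x,y$, and let $D=\max d(q_a,q_b)$. We compare two counting functions:
\begin{itemize}
\item $L(r)$ is the number of lifts of $y$ in $B(\tx,r)$;
\item $P(r)$ is the number of $\Ga$-orbits of ordered pairs $(p,q)$ of points of
$Q$ with $0<d(p,q)\le r$.
\end{itemize}
Every orbit of pairs contains a pair $(q_a,gq_b)$ with $g\in\Ga$, and
$d(\tx,g\ty)\le d(q_a,gq_b)+2D$. Therefore
\begin{equation} \label{easy}
P(r)\le k^2L(r+2D).
\end{equation}
In particular $P$ is finite, and so it vanishes for small $r$. Blocking gives an
estimate in the other direction.

\begin{lem} \label{piece_lem}
For all $r>0$ we have $L(r)\le 1+\sum_{j\ge2}j\,P(r/j)$.
\end{lem}

\begin{proof}
For each lift $y'\ne\tx$ of $y$ in $B(\tx,r)$, choose a minimizing geodesic
$\sigma$ from $\tx$ to $y'$. The points of $Q$ cut $\sigma$ into $j$ pieces, and
$j\ge2$ by \eqref{block}. Select a shortest piece, say the $i$-th, running from
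$p$ to $q$. Then $0<d(p,q)\le r/j$. For a given $j$ there are at most $j\,P(r/j)$
possibilities for $i$ and the orbit of $(p,q)$. So it suffices to show that $j$,
$i$ and this orbit determine $y'$.

The piece is the only minimizing geodesic from $p$ to $q$: since $j\ge2$,
substituting another one into $\sigma$ would give a shortest path with a corner.
Thus $(p,q)$ determines the piece. We recover $\sigma$ by prolonging the piece
backward until it has met $Q$ another $i-1$ times, and forward until it has met
$Q$ another $j-i$ times. Starting from a different pair in the same orbit, we
obtain a $\Ga$-translate of $\sigma$. Only one translate begins at $\tx$, and its
other end is $y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth_thm}]
Let $r_0=6D+1$. For $r\ge r_0$ we have $r+2D\le 4r/3$, so \eqref{easy} and
Lemma~\ref{piece_lem} give
\begin{equation} \label{recursion}
P(r)\le k^2+k^2\sum_{j\ge2}j\,P\Big(\frac{4r}{3j}\Big).
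\end{equation}
Since $4/(3j)\le 2/3$, we can fix $m\ge 3$ so large that
$k^2\sum_{j\ge2}j\,(4/(3j))^m\le 1/2$. Since $P$ vanishes near $0$, there is
$C\ge 2k^2$ such that $P(r)\le Cr^m$ for $r\le r_0$. If this bound holds up to
some $r_1\ge r_0$, then for $r_1<r\le 3r_1/2$ it applies to every term on the
right of \eqref{recursion}, and
\[
P(r)\le k^2+Cr^m/2\le Cr^m .
\]
By induction it holds for all $r$.

The pairs $(\tx,g\tx)$ lie in distinct orbits, so
\begin{equation} \label{orbit}
\#\{g\in\Ga:\ d(\tx,g\tx)\le r\}\le 1+Cr^m .
\end{equation}
Let $\rho$ be the diameter of $M$. The balls $B(g\tx,\rho)$ cover $\tM$, hence
$\vol B(\tx,r)\le\big(1+C(r+\rho)^m\big)\vol B(\tx,\rho)$.
\end{proof}

\subsection{Insecurity of all configurations}

\begin{thm} \label{neg_thm}
Let $M$ be a compact locally symmetric space. If $S_-$ is present, then every
configuration in $M$ is insecure.
\end{thm}

\begin{proof}
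A ball of radius $r+1$ in $S$ contains the product of a ball of radius $r$ in
$S_-$ and a unit ball in $S_0\times S_+$. By Theorem~\ref{growth_thm}, it is
enough to check that volume grows exponentially in $S_-$.

By (c) and the Cartan--Hadamard theorem, $\Exp:T_oS_-\to S_-$ is a
diffeomorphism. Write the eigenvalues of $R_v$ as $-\la_i^2$, with $\la_i\ge0$.
By (a), the jacobian of $\Exp$ at $v$ is $\prod_i(\sinh\la_i)/\la_i$, where a
factor with $\la_i=0$ is read as $1$. Every factor is at least $1$. The function
$\max_i\la_i=\|R_v\|^{1/2}$ is continuous, homogeneous of degree one in $v$, and
not identically zero. Hence, for some $\ep>0$, it exceeds $\ep|v|$ on a nonempty
open cone $U$. Therefore
\[
\vol B(o,r)\ \ge\ \int_{v\in U,\ |v|\le r}\frac{\sinh\ep|v|}{\ep|v|}\,dv,
\]
which grows exponentially.
\end{proof}

\section{Spaces with a factor of compact type} \label{pos}

\subsection{Killing fields and insecurity}
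The model is a meridian of the round sphere, which a small rotation about the
poles moves off any finite set not containing them. The next lemma is an
infinitesimal form of the argument in \cite[Proposition 3]{GS}; compare also
\cite[Proposition 2.1]{LS}.

\begin{lem} \label{killing_lem}
Let $c:[a,b]\to\tM$ be a geodesic. Let $\kk$ be a vector space of Killing fields
on $\tM$ which vanish at $c(a)$ and $c(b)$, and have no common zero $c(t)$ with
$a<t<b$. Then $\{\pi c(a),\pi c(b)\}$ is insecure.
\end{lem}

\begin{proof}
Suppose not, and let $\tF$ be as in section~\ref{cover}. The geodesic $c$ meets
$\tF$ in finitely many points, all interior. As $\kk$ is not a finite union of
proper subspaces, some $X\in\kk$ vanishes at none of them. Let $\varphi_s$ be the
flow of $X$, and put $\Phi(s,t)=\varphi_s(c(t))$.

Each geodesic $\Phi(s,\cdot)$ joins $c(a)$ to $c(b)$, so it meets $\tF$ by
\eqref{block}. Thus there is a convergent sequence $(s_i,t_i)\to(0,t)$ with
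$s_i\ne0$ and $\Phi(s_i,t_i)\in\tF$. Since $\tF$ is locally finite,
$\Phi(s_i,t_i)=\Phi(0,t)\in\tF$ for large $i$. But the partial derivatives of
$\Phi$ at $(0,t)$ are $X(c(t))$ and $\dot c(t)$, which are nonzero and
orthogonal. So $\Phi$ is injective near $(0,t)$, a contradiction.
\end{proof}

\begin{thm} \label{pos_thm}
Let $M$ be a compact locally symmetric space. If $S_+$ is present, then $M$ has
an insecure configuration.
\end{thm}

\begin{proof}
By (c), there are unit vectors $v,w\in T_oS$ with $R_vw=\la^2w$ and $\la>0$. Let
$X$ be the Killing field given by (b). By (a), it equals $\cos(\la t)\,w(t)$
along $c(t)=\Exp(tv)$. Apply Lemma~\ref{killing_lem} to $\kk=\R X$ and the part
of $c$ between two consecutive zeros of the cosine.
\end{proof}

\subsection{Regular and maximally singular configurations} \label{finer}
Let $M=G/K$ be a symmetric space of compact type, where $G$ is the identity
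component of the isometry group and $K$ is the stabilizer of a point $o$. We
recall three more facts \cite[Chapters V, VII]{He}. Any two points lie in a
totally geodesic flat torus of dimension $\rk M$. The $K$-orbits of maximal
dimension have codimension $\rk M$. The identity component $K_0$ of $K$ fixes no
nonzero vector of $T_oM$.

Up to the action of $G$, every configuration has the form $\{o,y\}$. It is
\emph{regular} if the orbit $K\cdot y$ has maximal dimension, and
\emph{maximally singular} if $K_0$ fixes $y$. The following is
\cite[Theorem 5]{GS}. As in that paper, we use the orthogonality of geodesics and
orbits, which goes back to Bott and Samelson \cite{BS}.

\begin{prop}
In a symmetric space $M$ of compact type, each regular configuration is blocked
by $2^{\rk M}$ points, and some maximally singular configuration is insecure.
\end{prop}

\begin{proof}
Let $\kk$ be the space of Killing fields generated by $K$; they vanish at $o$.
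Let $\{o,y\}$ be regular, and let $A$ be a torus as above through $o$ and $y$.
Every geodesic from $o$ to $y$ is orthogonal to $\kk$, so its final velocity lies
in the normal space $\nu$ of $K\cdot y$ at $y$. The final velocities of those
geodesics which lie in $A$ span $T_yA$. Since $\dim\nu=\dim A$, we get
$\nu=T_yA$. Hence all geodesics from $o$ to $y$ lie in $A$, and
Proposition~\ref{flat_prop} applies.

For the second claim, note that $o$ is an isolated point of the closed set $Z$ of
$K_0$-fixed points. Follow a closed geodesic of $A$ from $o$ until it first
returns to $Z$, at a point $z$. Lift this segment and $\kk$ to $\tM$. By
Lemma~\ref{killing_lem}, $\{o,z\}$ is insecure.
\end{proof}

\section{The general case} \label{general}

\begin{thm} \label{main_thm}
For a compact locally symmetric space $M$ of dimension $n$, the following are
equivalent:

\noindent 1. $M$ is secure;

\noindent 2. $M$ has euclidean type, that is, it is covered by a flat torus;

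\noindent 3. $M$ is uniformly secure, with security threshold at most $2^nb(n)$.
\end{thm}

\begin{proof}
If $M$ is secure, then $S_-$ is absent by Theorem~\ref{neg_thm} and $S_+$ is
absent by Theorem~\ref{pos_thm}. So 1 implies 2. By Proposition~\ref{flat_prop},
2 implies 3, and 3 trivially implies 1.
\end{proof}

Since the shortest piece lemma uses no symmetry, it has a further consequence.

\begin{corol}
Let $M$ be a compact riemannian manifold with at least one secure configuration.
Then $\pi_1(M)$ is virtually nilpotent. If $M$ also has no conjugate points, then
it is flat.
\end{corol}

\begin{proof}
An element of $\Ga$ moves $\tx$ by at most a constant times its word length. So
$\Ga$ has polynomial growth, by \eqref{orbit}. A finitely generated group of
polynomial growth is virtually nilpotent \cite{Gr}. A compact manifold without
conjugate points whose fundamental group has polynomial growth is flat \cite{Le}.
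\end{proof}

Burns and Gutkin \cite[Theorem 4.3]{BG} drew these conclusions from the same two
theorems, assuming that $M$ is uniformly secure. To our knowledge, it is new that
a single secure configuration suffices. The corollary also contains the theorem
of Bangert and Gutkin \cite{BaG}, obtained from Morse's theory of minimal
geodesics, that a closed orientable surface of genus greater than one has no
secure configuration in any metric.

\end{document}
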